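\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{Sorting $k$-sets in bins and reduced words of the longest permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Winkler's sorting problem asks how many exchanges between neighbouring bins are needed to reverse a row of $n$ bins holding $k$ balls each. Ito, Teruyama and Yoshida showed that the answer is asymptotic to $2n^2/3$ for $k=2$. For $k\geq3$ the leading constant was unknown. We prove that the answer is $k^2n^2/(4k-2)+O(kn^{3/2})$ for all $k\geq 2$, so that the classical inversion bound is asymptotically sharp. The same number of exchanges sorts any configuration. As a consequence, the least proportion of letters with index divisible by $k$ in a reduced word of the longest permutation of $\mathfrak{S}_{kn}$ tends to $1/(2k-1)$.
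\end{abstract}

\section{Introduction and statement of results}
\subsection{Sorting balls in bins}

Consider a row of $n\geq2$ bins, numbered from $1$ to $n$, and $kn$ balls. Each ball has a \emph{home} in $\{1,\dots,n\}$, and each bin is the home of $k$ balls. A \emph{configuration} places $k$ balls in each bin. A \emph{move} exchanges two balls lying in neighbouring bins. A configuration is \emph{sorted} if every ball is at home, and \emph{reversed} if, for all $i$, the balls in bin $i$ have home $n+1-i$. We denote by $T(n,k)$ the least number of moves that sort the reversed configuration. For example, representing balls by their homes,
\[
33|22|11\to23|23|11\to23|12|13\to12|23|13\to12|12|33\to11|22|33,
\]
so $T(3,2)\leq5$. For $k=1$ we have $T(n,1)=\binom n2$.

The case $k=2$ is the puzzle \emph{sorting pairs in bins} of \citet{Winkler}, which also appears among the open problems collected by \citet{West}. The general case is known as \emph{sorting $k$-sets in bins}. Counting inversions gives the following bound. It is due to Winkler for $k=2$; for general $k$, see \citep{ITY,NST} and \citep[Remark 4]{Strehler}.

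\begin{theorem}\label{lower}
For all $n\geq2$ and $k\geq1$,
\[
T(n,k)\geq\frac1{2k-1}\binom{kn}2.
\]
\end{theorem}

The best upper bounds that we know of are the following.

\begin{theorem}\label{known}
\citep{ITY} We have $T(n,2)\leq\frac23n^2$.

\noindent\citep{NST} We have $T(n,3)\leq\frac{15}{16}n^2+O(n)$ and, for all $k$, $T(n,k)\leq\frac{k+1}4n^2+O(kn)$.
\end{theorem}

For $k=2$ the two theorems agree to leading order. Ito, Teruyama and Yoshida also determined $T(n,2)$ exactly when $n-1$ is a power of two, and further exact values are given by \citet{Strehler}. For every $k\geq3$, the two theorems leave a gap of order $n^2$. The aim of this paper is to close it.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $n\geq2$ and $k\geq2$,
\[
\frac{k^2}{4k-2}\,n(n-1)\leq T(n,k)\leq\frac{k^2}{4k-2}\,n^2+Ckn^{3/2}.
\]
In particular, for every fixed $k$,
\[
\lim_{n\to\infty}\frac{T(n,k)}{n^2}=\frac{k^2}{4k-2}.
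\]
\end{theorem}

The new part is the upper bound. Table~\ref{table} compares it with Theorem~\ref{known}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$k$ & $2$ & $3$ & $4$ & $5$ & $k\to\infty$\\ \hline
Theorem \ref{known} & $2/3$ & $15/16$ & $5/4$ & $3/2$ & $k/4+1/4$\\ \hline
Theorem \ref{main} & $2/3$ & $9/10$ & $8/7$ & $25/18$ & $k/4+1/8+o(1)$\\ \hline
\end{tabular}
\caption{The coefficient of $n^2$ in the upper bounds.}
\label{table}
\end{table}

The proof is constructive and occupies Subsections~\ref{sec:elem} to~\ref{sec:main}. As in earlier work, the basic operation carries one ball along the row and shifts one ball of each visited bin in the opposite direction; \citet{Strehler} calls this a wave. The shifted balls form a queue. We build the schedule from the middle of the row outwards, and at each stage we reserve an evenly spaced, periodic set of places in the queue for the bins that have just been added.

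\subsection{Arbitrary configurations}

Give the $kn$ balls distinct names. Let $\Gamma_{n,k}$ be the graph whose vertices are the ways to place $k$ balls in each bin, two vertices being adjacent when they differ by a move. For $k=1$ this is the graph of the permutohedron. We show in Subsection~\ref{sec:cor} that the reversed configuration is a worst case.

\begin{proposition}\label{worst}
The diameter of $\Gamma_{n,k}$ is $T(n,k)$.
\end{proposition}

Together with Theorem~\ref{main}, this gives the following.

\begin{corollary}
For $k\geq2$, the diameter of $\Gamma_{n,k}$ is $\frac{k^2}{4k-2}n^2+O(kn^{3/2})$.
\end{corollary}

\subsection{Reduced words}

Let $s_j=(j,j+1)$, and let $w_0$ be the permutation of $\mathfrak S_{N}$ that reverses $1,\dots,N$. A \emph{reduced word} of $w_0$ is an expression of $w_0$ as a product of $\binom N2$ letters $s_j$. For the number of occurrences of a single letter in a reduced word, see \citep{Tenner}. Our problem concerns the letters along an arithmetic progression.

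\begin{proposition}\label{words}
Let $N=kn$. The least number of letters $s_j$ with $k\mid j$ in a reduced word of $w_0$ is $T(n,k)$.
\end{proposition}

This is also proved in Subsection~\ref{sec:cor}.

\begin{corollary}
Fix $k\geq2$. The least proportion of letters $s_j$ with $k\mid j$ in a reduced word of $w_0\in\mathfrak S_{kn}$ is $\frac1{2k-1}+O(n^{-1/2})$.
\end{corollary}

\begin{proof}
Divide the estimate of Theorem~\ref{main} by $\binom{kn}2$ and apply Proposition~\ref{words}.
\end{proof}

\section{Further discussion}

Each move shifts exactly one ball to the right. If no ball ever moved away from its home, a solution would therefore have $k\lfloor n^2/4\rfloor$ moves. Since
\[
\frac{k^2}{4k-2}=\frac k4+\frac k{8k-4},
\]
an optimal solution contains about $\frac k{8k-4}n^2$ steps away from home in each direction.

In our construction, up to lower order terms, these detours are made by one ball from each bin. This ball first travels to the left, waits there, and later travels to the right to reach its home. All other balls go straight home. Heuristically, the number of detours crossing the point $\alpha n$, for $0<\alpha<\frac12$, is close to $p(\alpha)n$, where
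\[
p(\alpha)=2k\alpha\left((2\alpha)^{-1/k}-1\right),
\qquad\int_0^{1/2}p(\alpha)\,d\alpha=\frac k{8k-4}.
\]
This description only explains the constant and is not used in the proofs.

We do not determine the exact value of $T(n,k)$. In particular, we do not address the conjecture of \citet{ITY} that $T(n,2)=\lceil n(2n-1)/3\rceil$ for $n\neq6$. Our error term $n^{3/2}$ comes from treating the bins in groups of about $\sqrt n$, and we do not expect it to be optimal. By Theorems~\ref{lower} and~\ref{known}, the following holds for $k=2$.

\begin{conjecture}
For every fixed $k$, we have $T(n,k)=\frac{k^2}{4k-2}n^2+O(n)$.
\end{conjecture}

\section{Proof of results}

\subsection{Elementary estimates}\label{sec:elem}

We first recall the part of Winkler's argument that gives the lower bound in Theorem~\ref{main}. To each pair of balls with different homes, assign the weight $\frac12$ if they are in the same bin, $1$ if they are in the wrong order, and $0$ otherwise. The total weight is $k^2\binom n2$ in the reversed configuration and $0$ in the sorted one. Suppose that a move exchanges $x$ and $y$. The weight of $\{x,y\}$ changes by at most $1$. For each of the $2k-2$ other balls $z$ in the two bins, the weights of $\{x,z\}$ and $\{y,z\}$ change by at most $\frac12$ each. No other weight changes. Hence $(2k-1)T(n,k)\geq k^2\binom n2$, as required.

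For the upper bound, we divide each bin into $k$ \emph{slots}, each holding one ball: one \emph{front} slot and $k-1$ \emph{back} slots. Exchanging the contents of two slots of the same bin costs nothing. The contents of two slots at distance $\delta\geq1$ can be exchanged in $2\delta-1$ moves, with all other balls ending where they started. Indeed, it suffices to carry the first ball through the intermediate front slots and then to carry the second ball back.

The next lemma, a variant of an inequality of \citet{DG}, allows us to sort only approximately.

\begin{lemma}\label{clean}
Let $D$ be the sum of the distances from the balls to their homes. Then the configuration can be sorted in at most $D$ moves.
\end{lemma}

\begin{proof}
Assume $D>0$. The signed displacements add up to zero, so some ball is to the left of its home. Let $i$ be the last bin containing such a ball, and call this ball $x$. Some ball with home at most $i$ then lies beyond bin $i$. Let $j>i$ be the first bin after $i$ containing a ball $y$ that is to the right of its home.

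The bins strictly between $i$ and $j$ contain exactly their own balls. Therefore the home of $x$ is at least $j$, and the home of $y$ is at most $i$. Exchanging $x$ and $y$ takes $2(j-i)-1$ moves and decreases $D$ by $2(j-i)$. The lemma follows by induction on $D$.
\end{proof}

\subsection{Routines}\label{sec:routines}

From now on $k\geq2$ and we start from the reversed configuration, so that a ball starting in bin $o$ has home $n+1-o$. For $0\leq a<n/2$, put
\[
J_a=\{a+1,\dots,n-a\}.
\]
We consider fixed sequences of operations of three kinds on $J_a$:
\begin{itemize}
\item an exchange of the contents of two slots of $J_a$, in the same bin or in neighbouring bins;
\item a \emph{left call}, which hands out the ball in the front slot of the first bin of $J_a$ and replaces it by a ball received from outside;
\item a \emph{right call}, which does the same at the last bin of $J_a$.
\end{itemize}
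The \emph{cost} of the sequence is its number of exchanges between neighbouring bins. Calls are not counted. We write $x_t$ for the ball received at the $t$-th left call, $y_t$ for the ball handed out at that call, and $z_t$ for the ball received at the $t$-th right call. The operations act on slots, so the route followed by a ball does not depend on which balls are supplied.

\begin{definition}\label{def}
Let $P\geq0$ and $q\geq ka$ be integers, and put $U=q-ka$. A \emph{routine of type $(a,P,q)$} is a sequence of operations on $J_a$, with $q+P$ left calls and $q$ right calls, such that:
\begin{enumerate}
\item[(R1)] for $1\leq t\leq q$, the ball $x_t$ is handed out at the $t$-th right call, and $y_{P+t}=z_t$;
\item[(R2)] the balls $y_1,\dots,y_P$ start in $J_a$, in bins $o_1<\dots<o_P$;
\item[(R3)] the balls $x_{q+1},\dots,x_{q+P}$ end in $J_a$, in bins $d_1>\dots>d_P$;
\item[(R4)] the $U$ leftmost and the $U$ rightmost back slots of $J_a$ are distinct and are never touched. We call them \emph{spare}.
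\end{enumerate}
\end{definition}

Here we order the back slots within each bin once and for all, symmetrically with respect to the middle of the row. A ball starting in $J_a$ is a \emph{resident} if it is neither one of $y_1,\dots,y_P$ nor in a spare slot. By (R1) and (R2), residents never leave $J_a$. The \emph{defect} of the routine is
\begin{equation}\label{defect}
\sum_{b\text{ resident}}\left|\text{final bin of }b-\text{home of }b\right|
+\sum_{t=1}^P\left|o_t-(n+1-d_t)\right|.
\end{equation}
A routine of type $(0,0,0)$ is an ordinary sequence of moves in which every ball is a resident. Lemma~\ref{clean} therefore gives
\begin{equation}\label{goal}
T(n,k)\leq\text{cost}+\text{defect}\qquad\text{for every routine of type }(0,0,0).
\end{equation}

We will obtain such a routine from three constructions. The first one is a plain queue.

\begin{lemma}\label{start}
Let $c=n-2a\geq1$. There is a routine of type $(a,c,ka)$ with cost at most $(ka+c)c$ and defect at most $kc^2$.
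\end{lemma}

\begin{proof}
Put $q=ka$. We use only front slots. Repeat the following $q$ times: make a left call, carry the received ball to the last bin of $J_a$, and make a right call. Then, for $t=1,\dots,c$, make a left call and carry the received ball to the $t$-th bin of $J_a$ from the right.

Carrying a ball takes fewer than $c$ moves and shifts each front ball that it passes one bin to the left. The left calls therefore hand out the $c$ initial front balls from left to right, followed by $z_1,\dots,z_q$. Thus (R1)--(R3) hold with $o_t=a+t$ and $d_t=n+1-a-t$, and (R4) is empty. The second sum in \eqref{defect} vanishes. The residents are the $(k-1)c$ back balls, each of which is within distance $c$ of its home.
\end{proof}

The second construction adds one bin on each side.

\begin{lemma}[Widening]\label{widen}
Let $a\geq1$. From a routine of type $(a,P,q)$ one obtains a routine of type $(a-1,P+2,q-1)$ with the same defect and with cost increased by $2q+P$.
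\end{lemma}

\begin{proof}
Let $\ell=a$ and $r=n+1-a$ be the two new bins. Note that $q\geq ka\geq1$. Modify the routine as follows.
\begin{itemize}
\item Replace each left call by a left call at $\ell$, followed by a move between the front slots of $\ell$ and $\ell+1$.
\item Replace the $t$-th right call by a move between the front slots of $r-1$ and $r$, followed, if $t<q$, by a right call at $r$.
\item Add one more left call at $\ell$ at the very end.
\end{itemize}
This adds $(q+P)+q$ moves. There are now $q+P+1$ left calls and $q-1$ right calls. We mark the quantities attached to the new sequence with a prime.

We have $x_t=x'_t$ and $y'_{t+1}=y_t$ for $t\leq q+P$, and $y'_1$ is the initial front ball of $\ell$. Moreover, $z_1$ is the initial front ball of $r$, and $z_{t+1}=z'_t$ for $t<q$. Hence $y'_1,\dots,y'_{P+2}$ start in the bins $\ell,o_1,\dots,o_P,r$, and $y'_{P+2+t}=z_{t+1}=z'_t$ for $1\leq t<q$. The balls $x'_t$ with $t<q$ leave at the corresponding right calls. The remaining balls $x'_q,\dots,x'_{q+P+1}$ end in the bins $r,d_1,\dots,d_P,\ell$. This proves (R1)--(R3).

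The quantity $U$ increases by $k-1$, and the back slots of $\ell$ and $r$ are untouched, which gives (R4). The residents are unchanged. The two new terms in the second sum of \eqref{defect} vanish because $\ell+r=n+1$.
\end{proof}

The third construction is the main step. It answers some of the calls from inside $J_a$, using spare slots. In the following statement, $w$ is a positive integer.

\begin{lemma}[Closing]\label{close}
Consider a routine of type $(a,P,q)$ with $P\geq1$ and $U=q-ka\leq2(k-1)w$. Let $s\in\{0,\dots,P\}$ be such that $m:=\lfloor sq/P\rfloor\leq U$. Then there is a routine of type $(a,P-s,q-m)$ whose cost is larger by at most $4w(2m+s)$ and whose defect is larger by at most $2wm+4n$.
\end{lemma}

\begin{proof}
We may assume $s\geq1$. Put $\theta=s/P$ and
\[
S=\{t\geq1:\lfloor\theta t\rfloor>\lfloor\theta(t-1)\rfloor\}=\{t_1<t_2<\cdots\}.
\]
We have $|S\cap(0,u]|=\lfloor\theta u\rfloor$ for all integers $u\geq0$. Consequently, for all integers $u,v\geq0$,
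\begin{equation}\label{balanced}
\bigl|\,|S\cap(u,u+v]|-\theta v\,\bigr|<1.
\end{equation}
The set $S$ has period $P$, and $t_{j+s}=t_j+P$. It has $s$ elements in $[1,P]$, $m$ elements in $[1,q]$, and $m+s$ elements in $[1,q+P]$.

\medskip\noindent\emph{Step 1: the new sequence.}
Let $\lambda_1,\dots,\lambda_m$ be the $m$ innermost spare slots on the left, and let $\rho_1,\dots,\rho_m$ be their mirror images. Let $\alpha_j$ and $\zeta_j$ be the balls starting in $\lambda_j$ and $\rho_j$. The home of $\alpha_j$ is the bin of $\rho_j$, and the home of $\zeta_j$ is the bin of $\lambda_j$. Make the following replacements.
\begin{itemize}
\item For $1\leq j\leq m$, replace the right call number $t_j$ by an exchange of the front slot of the last bin with $\rho_j$.
\item For $1\leq j\leq m+s$, replace the left call number $t_j$ by an exchange of the front slot of the first bin with $\lambda_{j'}$, where $j'\equiv j\pmod m$. If $m=0$, simply omit this call.
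\end{itemize}
Since $U\leq2(k-1)w$, the spare slots lie in the $2w$ outermost bins on each side. Each of these at most $2m+s$ exchanges thus costs at most $4w$ moves and leaves all other balls in place. This gives the bound on the cost. The outer $U-m$ spare slots on each side remain untouched, which gives (R4).

\medskip\noindent\emph{Step 2: the remaining calls.}
Put $P'=P-s$ and $q'=q-m$. If $s=P$, then $P'=q'=0$ and no call remains. Otherwise, let $t'_1<t'_2<\cdots$ be the positive integers outside $S$. Exactly $P'$ of them are at most $P$, exactly $q'$ are at most $q$, and $t'_{P'+j}=P+t'_j$. The remaining left calls have the numbers $t'_1,\dots,t'_{q'+P'}$, and the remaining right calls have the numbers $t'_1,\dots,t'_{q'}$.

For $j\leq q'$, the ball $x_{t'_j}$ leaves at the right call $t'_j$, and $y_{t'_{P'+j}}=z_{t'_j}$. This is (R1). Properties (R2) and (R3) are inherited: the new starting bins are the $o_t$ with $t\notin S$, and the new final bins are the $d_t$ with $q+t\notin S$.

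\medskip\noindent\emph{Step 3: the new residents.}
The slots $\lambda_j$ act as a queue of length $m$. In the notation of the old routine, we have
\[
x_{t_j}=\alpha_j,\quad z_{t_j}=\zeta_j\quad(1\leq j\leq m),
\qquad x_{t_{m+j}}=y_{t_j}\quad(1\leq j\leq s).
\]
The last identity also holds when $m=0$, since omitting a call amounts to giving back the ball just handed out. At the end, the slots $\lambda_j$ contain the balls $y_{t_{s+1}},\dots,y_{t_{s+m}}$. The old residents follow the same routes as before, and there are three kinds of new residents.
\begin{itemize}
\item By (R1), the ball $\alpha_j$ ends in $\rho_j$, so it is at home.
\item By (R1), we have $\zeta_j=y_{P+t_j}=y_{t_{s+j}}$. So $\zeta_j$ ends in one of $\lambda_1,\dots,\lambda_m$, within distance $2w$ of its home. These balls contribute at most $2wm$ to the defect.
\item For $j\leq s$, the ball $y_{t_j}$ starts in bin $o_{t_j}$. By (R3), it ends in bin $d_{t_{m+j}-q}$.
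\end{itemize}

\medskip\noindent\emph{Step 4: the defect.}
For two increasing sequences $(u_j)$ and $(v_j)$ of the same length in $\{1,\dots,n\}$,
\begin{equation}\label{transport}
\sum_j|u_j-v_j|=\sum_{i=1}^n\bigl|\#\{j:u_j\leq i\}-\#\{j:v_j\leq i\}\bigr|.
\end{equation}
Define
\begin{align*}
F(i)&=\#\{t:o_t\leq i\}, & f(i)&=|S\cap(0,F(i)]|,\\
G(i)&=\#\{t:n+1-d_t\leq i\}, & g(i)&=|S\cap(q,q+G(i)]|.
\end{align*}
By \eqref{transport}, the second sum in the old defect is $\sum_i|F(i)-G(i)|$. In the new defect, the residents of the third kind contribute $\sum_i|f(i)-g(i)|$, and the second sum is $\sum_i|(F-f)(i)-(G-g)(i)|$. By \eqref{balanced},
\[
|f-g|\leq\theta|F-G|+2,\qquad|(F-f)-(G-g)|\leq(1-\theta)|F-G|+2.
\]
These two contributions together therefore exceed the old second sum by at most $4n$. With Step 3, this gives the bound on the defect.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}

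The lower bound was proved in Subsection~\ref{sec:elem}. For $n<16$, the upper bound follows from Lemma~\ref{clean}. Assume $n\geq16$, and put
\[
w=\lceil\sqrt n\,\rceil,\qquad B=\left\lfloor\frac{n-w}{2w}\right\rfloor,\qquad A=Bw,\qquad c=n-2A,\qquad\mu=(k-1)w.
\]
Then $1\leq B\leq w/2$ and $w\leq c<3w$.

We start with the routine of type $(A,c,kA)$ given by Lemma~\ref{start}, and we perform $B$ \emph{stages}. A stage consists of $w$ widenings followed by one closing. For the closing, we take the largest $s\in\{0,\dots,P\}$ such that $\lfloor sq/P\rfloor\leq U$.

\begin{lemma}\label{valid}
All these operations are allowed, and $U\leq2\mu$ throughout. The final routine has type $(0,0,0)$.
\end{lemma}

\begin{proof}
We show by induction that, at the beginning of each stage,
\begin{equation}\label{invariant}
U\leq\mu\qquad\text{and}\qquad q\leq\mu P+1.
\end{equation}
Initially $U=0$ and $q/P=kBw/c\leq kw/2\leq\mu$, so \eqref{invariant} holds.

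After the $w$ widenings of a stage, we have $U\leq2\mu$, $P\geq1$ and $q\leq\mu P$. Lemma~\ref{close} therefore applies.

Suppose first that $a\geq1$ at this point. Then $q>U$, so $s<P$. The maximality of $s$ gives $(s+1)q/P\geq U+1$, and hence $m>sq/P-1\geq U-q/P$. It follows that
\[
U-m<\frac qP\leq\mu,\qquad q-m<(P-s)\frac qP+1\leq\mu(P-s)+1.
\]
This is \eqref{invariant} for the next stage.

In the last stage, $a=0$ at the time of the closing. Then $q=U$, so $s=P$ and $m=q$. The resulting type is $(0,0,0)$.
\end{proof}

The main term of the cost comes from the widenings.

\begin{lemma}\label{count}
The total cost of the widenings is at most $\frac{k^2}{4k-2}n^2+O(kwn)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
For $1\leq a\leq A$, let $(a,P_a,q_a)$ be the type just before the widening from $J_a$ to $J_{a-1}$. This widening costs $2q_a+P_a$. We follow the ratio
\[
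\varphi=\frac{2q+P}q,
\]
whose initial value is $2+c/(kA)$.

A widening preserves $2q+P$ and decreases $q$ by one. Since $q\geq ka$, it multiplies $\varphi$ by at most $ka/(ka-1)$. A closing other than the last one multiplies $P$ by $1-s/P$ and multiplies $q$ by at least the same factor, so it does not increase $\varphi$. By Lemma~\ref{valid}, we also have $q_a\leq k(a+2w)$. Therefore
\begin{equation}\label{one}
2q_a+P_a\leq\left(2+\frac c{kA}\right)k(a+2w)\,\Pi(a),
\qquad\text{where}\quad\Pi(a)=\prod_{j=a+1}^A\frac{kj}{kj-1}.
\end{equation}
From $\Pi(a-1)=\frac{ka}{ka-1}\Pi(a)$ we obtain
\begin{align*}
a(a+1)\Pi(a)-(a-1)a\,\Pi(a-1)&=\frac{(2k-1)a-1}{ka-1}\,a\,\Pi(a)\geq\frac{2k-1}k\,a\,\Pi(a),\\
a\,\Pi(a)-(a-1)\Pi(a-1)&=\frac{(k-1)a}{ka-1}\,\Pi(a)\geq\frac12\Pi(a).
\end{align*}
Summing over $a$ and using $\Pi(A)=1$ gives
\[
\sum_{a=1}^Aa\,\Pi(a)\leq\frac k{2k-1}A(A+1),\qquad\sum_{a=1}^A\Pi(a)\leq2A.
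\]
By \eqref{one}, the total cost is thus at most
\[
\frac{2k^2}{2k-1}A(A+1)+8kwA+c\left(\frac{k(A+1)}{2k-1}+4w\right).
\]
Since $2A+1\leq n$, we have $A(A+1)\leq n^2/4$. Since $c<3w$ and $w\leq n$, the remaining terms are $O(kwn)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The initial routine has cost at most $(kA+c)c$ and defect at most $kc^2$. Both are $O(kwn)$.

The parameter $P$ starts at $c$, gains $2$ at each of the $A$ widenings, and ends at $0$. The values of $s$ therefore add up to $n$. Similarly, $U$ starts and ends at $0$ and gains $k-1$ at each widening, so the values of $m$ add up to $(k-1)A$. By Lemma~\ref{close}, the closings increase the cost by at most
\[
4w\bigl(2(k-1)A+n\bigr)\leq4kwn,
\]
and they increase the defect by at most
\[
2w(k-1)A+4nB=O(kwn).
\]
The widenings do not change the defect. Lemma~\ref{count} and \eqref{goal} now give
\[
T(n,k)\leq\frac{k^2}{4k-2}n^2+O(kwn).
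\]
All the implied constants are absolute, and $w\leq2\sqrt n$.
\end{proof}

\subsection{Proofs of Propositions \ref{worst} and \ref{words}}\label{sec:cor}

The \emph{greedy step at $i$} exchanges a ball with the largest home in bin $i$ and a ball with the smallest home in bin $i+1$, provided that the first home is larger than the second. Otherwise it does nothing. The following lemma is the analogue for bins of Floyd's theorem that a network of adjacent comparators which sorts the decreasing sequence sorts every sequence; see \citep[Section 5.3.4]{Knuth}.

\begin{lemma}\label{greedy}
Suppose that the reversed configuration is sorted by $M$ moves, the $j$-th of which is between the bins $i_j$ and $i_j+1$. Then the greedy steps at $i_1,\dots,i_M$ sort every configuration.
\end{lemma}

\begin{proof}
Let $R(i,h)$ be the number of balls with home at most $h$ in the first $i$ bins. We always have
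\[
\max\{0,k(i+h-n)\}\leq R(i,h)\leq k\min\{i,h\}.
\]
The reversed configuration attains the lower bound for all $i$ and $h$. A configuration attains the upper bound for all $i$ and $h$ if and only if it is sorted.

A move between the bins $i$ and $i+1$ changes only the values $R(i,\cdot)$. The new value of $R(i,h)$ is at most
\begin{equation}\label{update}
\min\{R(i,h)+1,\;R(i-1,h)+k,\;R(i+1,h)\}.
\end{equation}
The greedy step attains \eqref{update} for every $h$. Indeed, it increases $R(i,h)$ by one when bin $i$ contains a ball with home larger than $h$ and bin $i+1$ contains a ball with home at most $h$. In all other cases, $R(i,h)$ is unchanged and equals one of the last two terms of \eqref{update}.

The expression \eqref{update} is non-decreasing in $R$. By induction on $j$, the array obtained from any configuration after $j$ greedy steps is entrywise at least the array obtained from the reversed configuration after the first $j$ given moves. For $j=M$, the latter array is the maximal one.
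\end{proof}

\begin{proof}[Proof of Proposition \ref{worst}]
Given two vertices of $\Gamma_{n,k}$, define the home of each ball to be its bin in the second vertex. By Lemma~\ref{greedy}, their distance is at most $T(n,k)$. Equality holds when the first vertex is then the reversed configuration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{words}]
Cut the sequence $kn,kn-1,\dots,1$ into $n$ consecutive bins of size $k$, and give the entry $u$ the home $\lceil u/k\rceil$. This is the reversed configuration. A reduced word of $w_0$ sorts the sequence by transpositions of adjacent positions. A letter $s_j$ is a move when $k\mid j$, and it acts inside a bin otherwise. So the word has at least $T(n,k)$ letters of the first kind.

Conversely, take $i_1,\dots,i_M$ as in Lemma~\ref{greedy}, with $M=T(n,k)$. For $j=1,\dots,M$, put the entries of each of the bins $i_j$ and $i_j+1$ in increasing order, using adjacent transpositions at descents. Then apply $s_{ki_j}$ if the entry in position $ki_j$ has a larger home than the entry in position $ki_j+1$. This performs the greedy step at $i_j$, so at the end every entry is at home. Finally, put each bin in increasing order in the same way.

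Every transposition used removes one inversion. We have therefore obtained a reduced word of $w_0$ in which at most $M$ letters have an index divisible by $k$.
\end{proof}

\end{document}
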